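# Extremes of the Karlin model: all order statistics, necessary conditions and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Wang proved that any fixed number of top values of the heavy-tailed Karlin model converge jointly with their sets of locations. We show that the location sets of all values in the sample can be matched with the limit simultaneously, and that regular variation of the urn frequencies is necessary. We determine all possible limits and prove a total variation bound valid for arbitrary frequencies and marginals. For Zipf-type frequencies of index $\beta$, the exact total variation rate in the limit theorem is $n^{-2\beta^2/(1+2\beta)}$. We also find how many top values can be approximated together with their exact multiplicities or their exact positions.

## 1. The model and previous results

Let $p_1\ge p_2\ge\dots>0$ sum to one, and let $Y_1,Y_2,\dots$ be i.i.d. with law $p$. Independently, give box $\ell$ the value $\varepsilon_\ell=F^{\leftarrow}(1-V_\ell)$, where $F$ is a distribution function and the $V_\ell$ are i.i.d. uniform on $(0,1)$. The Karlin model is the sequence $X_i=\varepsilon_{Y_i}$.

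List the $K_n$ boxes visited by $Y_1,\dots,Y_n$ in increasing order of their marks, $V_{n,1}<\dots<V_{n,K_n}$. This ranks their values $\varepsilon_{n,1}\ge\dots\ge\varepsilon_{n,K_n}$, with ties broken at random. Let $R_{n,k}\subset\{1,\dots,n\}$ be the set of times at which the $k$-th box is visited, and let $N_{n,k}=|R_{n,k}|$ be its multiplicity. Put
$$\nu(x)=\#\{\ell:p_\ell\ge1/x\},\qquad \Phi(t)=\sum_\ell(1-e^{-tp_\ell}).$$
Karlin's condition with index $\beta\in(0,1)$ is
$$\nu\text{ is regularly varying at infinity with index }\beta.\tag{K}$$
It implies $K_n\sim\Phi(n)\sim\Gamma(1-\beta)\nu(n)$ almost surely [8, 11].

Let $\mathcal K$ be the compact space of nonempty compact subsets of $[0,1]$, with the Hausdorff metric $d_H$. For a law $w$ on $\overline{\mathbb N}=\{1,2,\dots,\infty\}$, let $\mu_w$ be the law of the closure of a set of $N$ independent uniform points, where $N$ has law $w$. The Sibuya law is
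$$s_\beta(r)=\frac{\beta\,\Gamma(r-\beta)}{\Gamma(1-\beta)\,r!}\asymp r^{-1-\beta},\qquad \sum_{r\ge1}s_\beta(r)z^r=1-(1-z)^\beta .$$
Set also $s_1=\delta_1$ and $s_0=\delta_\infty$. Throughout, $(\Gamma_k)$ are the arrival times of a standard Poisson process, and $(\mathcal R_k)$ is an independent i.i.d. sequence with law $\mu_{s_\beta}$.

**Previous results.** Assume (K) and $1-F(y)\sim c_\alpha y^{-\alpha}$, and let $b_n=(c_\alpha\Phi(n))^{1/\alpha}$. Durieu and Wang [5, Theorem 4.1 and Proposition 5.1] proved that, for each fixed $m$,
$$(\varepsilon_{n,k}/b_n,\;R_{n,k}/n)_{k\le m}\Rightarrow(\Gamma_k^{-1/\alpha},\;\mathcal R_k)_{k\le m}.\tag{1}$$
Their point-process and random sup-measure limits follow from (1).

In [6, Theorem 2.1] they extended this to regularly varying $1-F$ and to a Poissonized model on metric spaces. The proof shows that a fixed number of multiplicities converge to independent Sibuya variables. That paper also treats multiplicative noise, which we do not consider.

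The Karlin random sup-measure also arises from a different model [13]. For occupancy counts, Barbour and Gnedin [1] showed that regular variation is necessary for joint Gaussian limits. Garza and Wang [7] recently studied the number of boxes of a given growing size.

To my knowledge, no converse to (1), no rate of convergence, and no version with growing $m$ was known.

## 2. New results

The first theorem passes from a fixed number of order statistics to all of them, with no additional hypothesis.

**Theorem 1 (the whole sample).** Let $\beta\in(0,1)$ and let $F$ be arbitrary. The following are equivalent.

1. Condition (K) holds.
2. $R_{n,1}/n\Rightarrow\mathcal R_1$.
3. For each $n$, the model can be coupled with $(\Gamma_k,\mathcal R_k)_{k\ge1}$ so that $V_{n,k}=\Gamma_k/\Gamma_{K_n+1}$ for all $k\le K_n$, and
$$\max_{k\le K_n}d_H(R_{n,k}/n,\mathcal R_k)\to0\quad\text{in probability}.$$

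In particular, under the hypotheses of (1), for every integer sequence $1\le m_n=o(\Phi(n))$,
$$\max_{k\le m_n}\left(\left|\frac{\varepsilon_{n,k}}{b_n\Gamma_k^{-1/\alpha}}-1\right|+d_H(R_{n,k}/n,\mathcal R_k)\right)\to0\quad\text{in probability}.\tag{2}$$

**Theorem 2 (all limits).** Let $p$ and $F$ be arbitrary.

(a) $R_{n,1}/n$ converges in law if and only if $\Phi$ is regularly varying. Its index $\beta$ then lies in $[0,1]$, and the limit law is $\mu_{s_\beta}$.

(b) $\varepsilon_{n,1}$ has a nondegenerate limit under some affine normalization if and only if $F$ is in the max-domain of attraction of an extreme value law, say with index $\gamma\in\mathbb R$.

(c) If both conditions hold, there are $a_n>0$ and $u_n$ such that, for every fixed $m$,
$$\left(\frac{\varepsilon_{n,k}-u_n}{a_n},\frac{R_{n,k}}n\right)_{k\le m}\Rightarrow\left(\frac{\Gamma_k^{-\gamma}-1}{\gamma},\mathcal R_k\right)_{k\le m}.$$
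For $\gamma=0$ the first coordinate of the limit is $-\log\Gamma_k$.

Closeness in $d_H$ does not force equal multiplicities, so we turn to total variation. Write $\pi_r(x)=e^{-x}x^r/r!$, and define
$$w_n(r)=\frac1{\Phi(n)}\sum_\ell\pi_r(np_\ell)\quad(r\ge1),\qquad \kappa_n=\min\{k\ge1:np_k\le k^2\}.$$
Then $w_n$ is a probability law on $\mathbb N$. For real $0<m\le\Phi(n)$, let
$$\eta_{n,m}=\sum_{k:\ \Phi(n)V_{n,k}\le m}\delta_{(\Phi(n)V_{n,k},\,N_{n,k})}.$$
This records roughly the top $m$ values, on the quantile scale, with their multiplicities. Its law does not depend on $F$.

Let $\mathcal P_m(w)$ be the Poisson process on $(0,m]\times\mathbb N$ with intensity $\mathrm{Leb}\otimes w$, and put
$$\Delta_{n,m}=d_{TV}(\eta_{n,m},\mathcal P_m(s_\beta)),\qquad \Delta^*_{n,m}=d_{TV}(\eta_{n,m},\mathcal P_m(w_n)).$$
Thus $\Delta_{n,m}$ is the distance to the limit in (1). By Section 3, it is also the distance between the full processes, locations included, after a common time change of size $O_P(n^{-1/2})$.

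**Theorem 3 (a bound with no assumptions).** For every $p$, every $n$ and every $0<m\le\Phi(n)$,
$$\Delta^*_{n,m}\le\frac{6m\sqrt{\kappa_n}}{\Phi(n)},\qquad\text{and}\qquad\kappa_n\le1+\min\{n^{1/3},2\Phi(n)\}.$$

**Theorem 4 (the exact error).** Let $p$ be arbitrary and $\beta\in(0,1)$. As $n\to\infty$, uniformly in $0<m\le\Phi(n)$,
$$\Delta_{n,m}\sim D_{n,m}:=d_{TV}(\mathcal P_m(w_n),\mathcal P_m(s_\beta)).$$
Put $h_n=\sum_r\big(\sqrt{w_n(r)}-\sqrt{s_\beta(r)}\big)^2$. Then $\Delta_{n,m_n}\to0$ if and only if $m_nh_n\to0$, and $\Delta_{n,m_n}\to1$ if and only if $m_nh_n\to\infty$.

Moreover, there is $c_\beta>0$ such that, for all large $n$ and all $0<m\le\Phi(n)$,
$$\Delta_{n,m}\ge c_\beta\min\{1,m\kappa_n/\Phi(n)\}.$$

Under (K) we have $p_k=k^{-1/\beta+o(1)}$, so $\kappa_n/\Phi(n)=n^{-2\beta^2/(1+2\beta)+o(1)}$. No Karlin model of index $\beta$ can therefore converge with a better exponent. This exponent is attained when
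$$\nu(x)=c_0x^\beta+O(1),\qquad c_0>0,\quad 0<\beta<1.\tag{Z}$$
Condition (Z) covers the Zipf and Zipf–Mandelbrot laws $p_\ell\propto(\ell+a)^{-1/\beta}$.

To compare exact integer positions, let $\Delta^{\rm pos}_{n,m}$ be the total variation distance between
$$\sum_{k:\ \Phi(n)V_{n,k}\le m}\delta_{(\Phi(n)V_{n,k},\,R_{n,k})}\quad\text{and}\quad\sum_{k:\ \Gamma_k\le m}\delta_{(\Gamma_k,\,\{\lceil nu\rceil:\,u\in\mathcal R_k\})}.\tag{3}$$

**Theorem 5 (sharp rate and thresholds).** Assume (Z), and let $0<m_n\le\Phi(n)$.

(a) For large $n$, uniformly in $0<m\le\Phi(n)$,
$$\Delta_{n,m}\asymp\min\{1,\;m\,n^{-2\beta^2/(1+2\beta)}\}.$$

(b) $\Delta^*_{n,m_n}\to0$ if and only if $m_n=o(n^{\beta(1+4\beta)/(2+4\beta)})$. This is exactly the range given by Theorem 3.

(c) $\Delta^{\rm pos}_{n,m_n}\to0$ if and only if
$$m_n=\begin{cases}o(n^{2\beta^2/(1+2\beta)}),&\beta\le1/2,\\ o(n^{\beta/2}),&\beta\ge1/2.\end{cases}$$

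We prove Theorem 3 first, and then Theorems 2, 1, 4 and 5.

## 3. Preliminaries

We often abbreviate $\Phi=\Phi(n)$, $\kappa=\kappa_n$, $x_\ell=np_\ell$ and $q=m/\Phi$. Since all $p_\ell$ are positive, $\Phi(n)$, $\kappa_n$ and (almost surely) $K_n$ tend to infinity. The function $\Phi(t)$ is increasing, concave and 1-Lipschitz. Positive constants $c,C$ may change from line to line.

**Locations.** The $Y_i$ are exchangeable. Hence, given the marks and multiplicities, the $R_{n,k}$ form a uniformly random family of disjoint sets with the prescribed sizes.

Let $T_1<\dots<T_n$ be the order statistics of an independent uniform sample, and put $\widetilde R_{n,k}=\{T_i:i\in R_{n,k}\}$. Given the marks and multiplicities, the $\widetilde R_{n,k}$ are then independent, and $\widetilde R_{n,k}$ consists of $N_{n,k}$ independent uniform points. By Kolmogorov's theorem on empirical distribution functions,
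$$\max_k d_H(\widetilde R_{n,k},R_{n,k}/n)\le\max_i|T_i-i/n|=O_P(n^{-1/2}).\tag{4}$$

**Reduction to counts.** Let $Z_r$ be the number of boxes with $V_\ell\le q$ that are visited exactly $r$ times. Given $(Z_r)_{r\ge1}$, the first coordinates of $\eta_{n,m}$ are independent and uniform on $(0,m]$. The Poisson process has the same property. Therefore
$$d_{TV}(\eta_{n,m},\mathcal P_m(w))=d_{TV}\Big((Z_r)_{r\ge1},\ \bigotimes_{r\ge1}\mathrm{Po}(mw(r))\Big).\tag{5}$$
By restriction of point processes, $\Delta_{n,m}$, $\Delta^*_{n,m}$ and $D_{n,m}$ are nondecreasing in $m$.

**Divergences.** Write $\chi^2(P\|Q)=E_Q(dP/dQ-1)^2$. We use three standard facts: $d_{TV}\le\frac12\sqrt{\chi^2}$; the quantity $1+\chi^2$ is multiplicative over products; and applying a map does not increase $\chi^2$.

The Hellinger affinity of $\mathrm{Po}(a)$ and $\mathrm{Po}(b)$ is $\exp(-(\sqrt a-\sqrt b)^2/2)$. Taking products, the usual bounds on total variation in terms of the affinity give
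$$1-e^{-mh_n/2}\le D_{n,m}\le\sqrt{1-e^{-mh_n}}.\tag{6}$$

## 4. Proof of Theorem 3

The next lemma uses the Charlier–Parseval method of Zacharovas and Hwang [14] in several variables. Total variation bounds of the same order are due to Roos [12]. Complex Gaussian integrals, and the division of Poisson means at consecutive squares used below, also appear in the work of Han and Niles-Weed [9] on permutation mixtures.

**Lemma 6.** Let $(W_\ell)$ be a finite or countable family of independent variables in $\{0,1,2,\dots\}$. For $r\ge1$, suppose $\rho_{\ell r}=P(W_\ell=r)>0$, and put $\lambda_r=\sum_\ell\rho_{\ell r}$. Assume $\sum_{r\ge1}\lambda_r<\infty$ and
$$\theta:=\sum_\ell\sum_{r\ge1}\rho_{\ell r}^2/\lambda_r<1/2 .$$
Let $P$ be the law of $(\#\{\ell:W_\ell=r\})_{r\ge1}$, and let $Q=\bigotimes_r\mathrm{Po}(\lambda_r)$. Then $\chi^2(P\|Q)\le4\theta^2$.

*Proof.* First take finitely many $\ell$, and keep only the coordinates $r\le d$. In multi-index notation, define the Charlier polynomials $C_{\mathbf k}$ by
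$$\prod_{r\le d}(1+z_r)^{y_r}e^{-\lambda_rz_r}=\sum_{\mathbf k}C_{\mathbf k}(y)z^{\mathbf k}.$$
They form a complete orthogonal system in $L^2(Q)$, with $E_QC_{\mathbf k}^2=\lambda^{\mathbf k}/\mathbf k!$. The numbers $g_{\mathbf k}=E_PC_{\mathbf k}$ are the Taylor coefficients of
$$G(z)=\prod_\ell(1+\rho_\ell\cdot z)\,e^{-\rho_\ell\cdot z}.$$
In particular $g_{\mathbf 0}=1$, and $g_{\mathbf k}=0$ when $|\mathbf k|=1$. Put
$$H(t)=\sum_{\mathbf k}g_{\mathbf k}^2\,\mathbf k!\,\lambda^{-\mathbf k}\,t^{|\mathbf k|}.$$
Parseval's identity gives $\chi^2(P\|Q)=H(1)-1$.

Let $\zeta_r$ be independent circular complex Gaussian variables with $E|\zeta_r|^2=1/\lambda_r$. Integrating first over their arguments and then over their moduli gives $H(t)=E|G(\sqrt t\,\zeta)|^2$. For complex $u$,
$$|(1+u)e^{-u}|^2=(1+2\operatorname{Re}u+|u|^2)e^{-2\operatorname{Re}u}\le e^{|u|^2}.$$
Also $|\rho_\ell\cdot\zeta|^2=\theta_\ell E_\ell$, where $\theta_\ell=\sum_r\rho_{\ell r}^2/\lambda_r$ and each $E_\ell$ is standard exponential. Jensen's inequality now gives, for $t\theta<1$,
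$$H(t)\le E\exp\Big(t\sum_\ell\theta_\ell E_\ell\Big)\le\sum_\ell\frac{\theta_\ell}\theta\,Ee^{t\theta E_\ell}=\frac1{1-t\theta}.$$
Take $t=1/(2\theta)>1$. The series $H-1$ has nonnegative coefficients and starts in degree two. Hence $H(1)-1\le t^{-2}(H(t)-1)\le4\theta^2$.

In general, first let the number of indices $\ell$ tend to infinity with $d$ fixed, and then let $d\to\infty$. At each step, $\theta$ converges and both probability mass functions converge pointwise on the countable set of finitely supported count vectors. Fatou's lemma preserves the bound. ∎

*Proof of Theorem 3.* If $k=\kappa-1\ge1$, then $np_k>k^2$. Since $kp_k\le1$, we get $k^3<n$. Since $x_\ell\ge1$ for $\ell\le k$, we get $\Phi\ge k/2$. This proves the bound on $\kappa$. For the main bound we may assume $q\sqrt\kappa\le1/6$.

*Step 1: Poissonization.* Condition on $(V_\ell)$, and put $a=\sum_\ell p_\ell\mathbf 1_{\{V_\ell\le q\}}$. The total number of visits to boxes with $V_\ell\le q$ is $\mathrm{Bin}(n,a)$. If the sample size is replaced by an independent $\mathrm{Po}(n)$ variable, this number becomes $\mathrm{Po}(na)$. Given the number, the allocation among these boxes has the same law in both models.

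We have $d_{TV}(\mathrm{Bin}(n,a),\mathrm{Po}(na))\le a$ by [2], and $Ea=q$. So the law of $(Z_r)$ is within total variation distance $q$ of its Poissonized version $P$.

The law $P$ has the form in Lemma 6, with $\rho_{\ell r}=q\pi_r(x_\ell)$. The corresponding Poisson law is $Q=\bigotimes_r\mathrm{Po}(mw_n(r))$.

*Step 2: grouping the boxes.* For $j\ge0$, let $G_j=\{\ell:j^2\le x_\ell<(j+1)^2\}$. Every box $\ell\ge\kappa$ lies in $G_0\cup\dots\cup G_\kappa$, and there are $\kappa-1$ other boxes. So at most $2\kappa$ groups are nonempty.

If $N$ has law $\mathrm{Po}(x)$, then
$$\sum_r(\pi_r'(x))^+=\frac{E(N-x)^+}{x}=\frac{E|N-x|}{2x}\le\frac1{2\sqrt x}.$$
The parameter $\theta$ of Lemma 6, computed for the group $G_j$ alone, is therefore at most
$$q\sum_r\sup_{\ell\in G_j}\pi_r(x_\ell)\le q\Big(\sum_r\pi_r(j^2)+\int_{j^2}^{(j+1)^2}\frac{dx}{2\sqrt x}\Big)\le2q<\tfrac12.$$
Thus each group has $\chi^2\le16q^2$. The count vectors of different groups are independent, and their sum has law $P$. Since $32q^2\kappa<1$,
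$$\chi^2(P\|Q)\le(1+16q^2)^{2\kappa}-1\le e^{32q^2\kappa}-1\le64q^2\kappa.\tag{7}$$
By (5), $\Delta^*_{n,m}\le q+4q\sqrt\kappa\le6q\sqrt\kappa$. ∎

## 5. Proof of Theorem 2

Apply Theorem 3 with $m=\Phi(n)^{1/4}$. The error tends to zero and $m\to\infty$. By Section 3, for every fixed $j$,
$$d_{TV}\Big((\Phi(n)V_{n,k},\widetilde R_{n,k})_{k\le j},\ (\Gamma_k,S_{n,k})_{k\le j}\Big)\to0,\tag{8}$$
where the $S_{n,k}$ are i.i.d. with law $\mu_{w_n}$ and independent of $(\Gamma_k)$.

**(a)** The map $w\mapsto\mu_w$ is continuous on the compact space of laws on $\overline{\mathbb N}$, because a set of $r$ uniform points converges to $[0,1]$ as $r\to\infty$. It is injective, because the cardinality of the set recovers $w$. By (4) and (8), $R_{n,1}/n$ therefore converges in law exactly when $w_n$ converges on $\overline{\mathbb N}$.

For $0<t\le1$, the functions $r\mapsto1-(1-t)^r$ are continuous on $\overline{\mathbb N}$, and their integrals determine a law. Moreover,
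$$\sum_rw_n(r)\big(1-(1-t)^r\big)=\frac{\Phi(nt)}{\Phi(n)}\in[t,1].$$
So $w_n$ converges exactly when these ratios converge for every $t\in(0,1]$. Since $\Phi$ is 1-Lipschitz and tends to infinity, convergence along integers is equivalent to convergence along the reals.

By the characterization theorem for regular variation [3, Theorem 1.4.1], this means that $\Phi$ is regularly varying. The limit is then $t^\beta$ with $\beta\in[0,1]$, which identifies $\lim w_n=s_\beta$.

**(b)** Put $j_n=\lfloor\Phi(n)\rfloor$. The event $\{\varepsilon_{n,1}\le u\}$ equals $\{V_{n,1}\ge1-F(u)\}$. Hence (8) gives, uniformly in $u$,
$$P(\varepsilon_{n,1}\le u)=e^{-\Phi(n)(1-F(u))}+o(1)=F(u)^{j_n}+o(1).$$
The sequence $j_n$ tends to infinity and takes every sufficiently large integer value. This proves (b).

**(c)** Put $U(t)=F^\leftarrow(1-1/t)$. By [4, Theorem 1.1.6], there is a positive function $a$ such that
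$$\frac{U(tx)-U(t)}{a(t)}\to\frac{x^\gamma-1}\gamma\qquad(x>0).$$
By monotonicity the convergence is locally uniform. Take $u_n=U(\Phi(n))$ and $a_n=a(\Phi(n))$. Since $\varepsilon_{n,k}=U(1/V_{n,k})$, the claim follows from (4), (8) and $\mu_{w_n}\Rightarrow\mu_{s_\beta}$. ∎

## 6. Proof of Theorem 1

The key point is that $\mu_{s_\beta}$ has connected support. The role of connected support in $L^\infty$ optimal transport is known from Jylhä and Rajala [10]. We prove the matching statement that we need.

**Lemma 7.** Let $\mu$ be a probability measure with full support on a compact connected metric space $(E,d)$. For every $\delta>0$ there is $\epsilon>0$ with the following property. If the empirical measures of $y_1,\dots,y_K$ and $z_1,\dots,z_K$ are both at Prokhorov distance less than $\epsilon$ from $\mu$, then some permutation $\sigma$ satisfies $\max_kd(y_{\sigma(k)},z_k)\le4\delta$.

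*Proof.* By compactness and full support, all open balls of radius $\delta$ have measure at least some $b>0$. Take $\epsilon=\min(\delta,b/2)$. Write $\mu^y,\mu^z$ for the empirical measures, and $A^t$ for the closed $t$-neighbourhood of $A$.

By Hall's marriage theorem, it suffices to prove $\mu^y(A)\le\mu^z(A^{4\delta})$ for every nonempty finite set $A$. This is clear if $A^{3\delta}=E$.

Otherwise, connectedness gives a point at distance exactly $2\delta$ from $A$. The open $\delta$-ball around it lies in $A^{3\delta}\setminus A^\delta$. Hence
$$\mu^y(A)\le\mu(A^\delta)+\epsilon\le\mu(A^{3\delta})-\epsilon\le\mu^z(A^{4\delta}).\qquad∎$$

*Proof of Theorem 1.* We have
$$\Phi(t)=t\int_0^\infty e^{-tx}\nu(1/x)\,dx .$$
For $0<\beta<1$, Karamata's Tauberian theorem and the monotone density theorem [3, §1.7] show that (K) is equivalent to regular variation of $\Phi$ with index $\beta$; see also [8, Proposition 17]. So statements 1 and 2 are equivalent by Theorem 2(a). Statement 3 clearly implies statement 2.

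Now assume (K), and put $\mu=\mu_{s_\beta}$. The space $\mathcal K$ is connected, since $t\mapsto tA$ joins $\{0\}$ to any $A\in\mathcal K$. The measure $\mu$ has full support, since finite sets are dense and $s_\beta(r)>0$ for all $r$.

*Step 1: the empirical law of the location sets.* Let $B_1,\dots,B_{K_n}$ be the sets of visit times of the occupied boxes, divided by $n$ and listed by box label. Let $\widehat\mu_n$ be their empirical measure.

Take a continuous $f$ on $\mathcal K$ with $\int f\,d\mu=0$. Given $(Y_i)$, the ranking by marks is a uniform permutation. Therefore
$$E\Big(\int f\,d\widehat\mu_n\Big)^2=E\big[f(R_{n,1}/n)f(R_{n,2}/n);\,K_n\ge2\big]+O(E[1/K_n]).$$
This tends to zero by (4), (8) and $\mu_{w_n}\Rightarrow\mu$. Thus $\widehat\mu_n\Rightarrow\mu$ in probability.

*Step 2: matching.* Take $(S_k)$ i.i.d. with law $\mu$, independent of $(Y_i)$. The empirical measure of $S_1,\dots,S_{K_n}$ also converges to $\mu$. Let $\sigma$ be the lexicographically first permutation minimizing $\max_{k\le K_n}d_H(B_{\sigma(k)},S_k)$. By Lemma 7, this minimum tends to zero in probability.

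*Step 3: constructing the marks.* Given $(Y_i)$ and $(S_k)$, choose a uniform permutation $\tau$ of $\{1,\dots,K_n\}$. Take $(\Gamma_k)$ independent of all these variables. Set $\mathcal R_k=S_{\tau(k)}$ for $k\le K_n$, and $\mathcal R_k=S_k$ for $k>K_n$. Then $(\mathcal R_k)$ is i.i.d. with law $\mu$ and independent of $(\Gamma_k)$.

Give the box corresponding to $B_{\sigma(\tau(k))}$ the mark $\Gamma_k/\Gamma_{K_n+1}$. Give the unoccupied boxes fresh uniform marks. Given $(Y_i)$, the permutation $\sigma\circ\tau$ is uniform and independent of $(\Gamma_k)$, and the ratios $\Gamma_k/\Gamma_{K_n+1}$ are distributed as uniform order statistics. So the marks are i.i.d. uniform and independent of $(Y_i)$, as the model requires. Since $R_{n,k}/n=B_{\sigma(\tau(k))}$, statement 3 follows from Step 2.

Finally, $\Gamma_{K_n+1}/\Phi(n)\to1$ in probability. If $m_n=o(\Phi(n))$, then $V_{n,m_n}\to0$ in probability. The tail assumption gives $F^\leftarrow(1-v)\sim(c_\alpha/v)^{1/\alpha}$ as $v\downarrow0$, and (2) follows. ∎

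## 7. Proof of Theorem 4

The obstruction to fast convergence is that the most frequent boxes have multiplicities concentrated in narrow windows, whereas the Sibuya law is spread out.

**Lemma 8.** There is $c>0$, depending only on $\beta$, such that for every $p$ and all large $n$,
$$h_n\ge c\,\kappa_n/\Phi(n).$$

*Proof.* Write $s=s_\beta$. Constants in this proof depend only on $\beta$. By Cauchy–Schwarz, for every $B\subset\mathbb N$,
$$\Phi h_n\ge\Big(\sqrt{\Phi w_n(B)}-\sqrt{\Phi s(B)}\Big)^2.\tag{9}$$
Fix $\delta\in(0,1/2)$, to be chosen below. Put $k=\lfloor\delta\kappa\rfloor$ and $y=x_k$. For large $n$ we have $1\le k<\kappa$, so $y>(\kappa-1)^2$. Hence $y\to\infty$ and $k/\sqrt y\le2\delta$. Let
$$t=\Phi\,s((2y,\infty))\ge c\,\Phi y^{-\beta}.$$

*Case 1: $t\ge4k$.* Take $B=\{r:r>2y\}$. For $\ell>k$ we have $x_\ell\le y$, so Chebyshev's inequality gives
$$P(\mathrm{Po}(x_\ell)>2y)\le\frac{x_\ell}{y^2}\le\frac{\min(x_\ell,1)}y\le\frac{2(1-e^{-x_\ell})}y.$$
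Thus $\Phi w_n(B)\le k+2\Phi/y$. Since $\beta<1$, we have $\Phi/y=o(t)$, so $\Phi w_n(B)\le t/2$ for large $n$. By (9),
$$\Phi h_n\ge(1-2^{-1/2})^2t\ge k/3.$$

*Case 2: $t<4k$.* Take
$$B=\bigcup_{\ell\le k}\{r\ge1:|r-x_\ell|\le2\sqrt{x_\ell}\}.$$
Chebyshev's inequality gives $\Phi w_n(B)\ge3k/4$ for large $n$. The $\ell$-th window has $s$-mass at most $Cx_\ell^{-\beta-1/2}\le Cy^{-\beta-1/2}$. Consequently
$$\Phi s(B)\le Ck\,\Phi y^{-\beta-1/2}\le C'kt/\sqrt y\le8C'\delta k.$$
Choose $\delta$ so that $8C'\delta\le1/4$. Then (9) gives $\Phi h_n\ge k(\sqrt3-1)^2/4\ge k/8$.

In both cases $\Phi h_n\ge\lfloor\delta\kappa\rfloor/8$. ∎

*Proof of Theorem 4.* By (6) and Lemma 8, for large $n$,
$$D_{n,m}\ge1-e^{-cq\kappa/2}\ge c'\min(1,q\kappa).\tag{10}$$
If $q\le\kappa^{-3/4}$, the triangle inequality and Theorem 3 give
$$|\Delta_{n,m}-D_{n,m}|\le6q\sqrt\kappa\le6\kappa^{-1/4}\min(1,q\kappa).$$
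By (10), this is $o(D_{n,m})$ uniformly in that range.

At $q=\kappa^{-3/4}$, (10) shows that $D_{n,m}\to1$, and hence $\Delta_{n,m}\to1$. By monotonicity in $m$, both tend to one uniformly over $q\ge\kappa^{-3/4}$.

Thus $\Delta_{n,m}\sim D_{n,m}$ uniformly. The remaining assertions follow from (6) and (10). ∎

## 8. Proof of Theorem 5

Under (Z) we have $p_k\asymp k^{-1/\beta}$. Hence
$$\Phi\asymp n^\beta,\qquad\kappa\asymp n^{\beta/(1+2\beta)},\qquad n^\beta\kappa^{-2\beta}\asymp\kappa.\tag{11}$$
Put $A=c_0\Gamma(1-\beta)n^\beta$. The error term in (Z) is bounded on all of $(0,\infty)$, so
$$\Phi=\int_0^\infty e^{-y}\nu(n/y)\,dy=A+O(1).$$
For $r\ge1$, integration by parts gives $\int_0^\infty\pi_r'(y)y^{-\beta}dy=\beta\Gamma(r-\beta)/r!$. Also $\int_0^\infty|\pi_r'(y)|\,dy=2\pi_r(r)\le r^{-1/2}$. Therefore
$$\Phi w_n(r)=\int_0^\infty\pi_r'(y)\nu(n/y)\,dy=As_\beta(r)+O(r^{-1/2}).$$
Combining these estimates gives, uniformly in $n$ and $r$,
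$$\Phi\,|w_n(r)-s_\beta(r)|\le Cr^{-1/2}.\tag{12}$$

### Part (a)

By (11) and (12),
$$\Phi\,d_{TV}(w_n,s_\beta)=\Phi\sum_r(s_\beta(r)-w_n(r))^+\le C\sum_{r\le\kappa^2}r^{-1/2}+\Phi\,s_\beta((\kappa^2,\infty))\le C\kappa .$$
Couple the two Poisson processes by using the same first coordinates and maximally coupling each pair of second coordinates. This gives
$$D_{n,m}\le m\,d_{TV}(w_n,s_\beta)\le Cm\kappa/\Phi.$$
Theorem 4 transfers this bound to $\Delta_{n,m}$ and supplies the matching lower bound. Finally, $\Phi/\kappa\asymp n^{2\beta^2/(1+2\beta)}$ by (11).

### Part (b)

By (11), $\Phi/\sqrt\kappa\asymp n^{\beta(1+4\beta)/(2+4\beta)}$. Sufficiency therefore follows from Theorem 3.

For necessity, monotonicity in $m$ allows us to take $q=\epsilon/\sqrt\kappa$ with a fixed $\epsilon\in(0,1/6)$. Let $P$ and $Q$ be as in the proof of Theorem 3. Since $q\to0$, it suffices to bound $d_{TV}(P,Q)$ away from zero. We use a statistic which detects that the counts have smaller variance under $P$ than under $Q$.

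For $\kappa\le j<2\kappa$, let $I_j=\{r:j^2\le r<(j+1)^2\}$, and put
$$M_j=\sum_{r\in I_j}Z_r,\qquad v_{\ell j}=q\sum_{r\in I_j}\pi_r(x_\ell),\qquad\Lambda_j=\sum_\ell v_{\ell j}.$$
By (11) and (12), $\Phi w_n(r)\le C/\kappa$ on these windows. Hence $\Lambda_j\le Cq$. Define
$$\Psi=\sum_j\Psi_j,\qquad\Psi_j=(M_j-\Lambda_j)^2-M_j=M_j(M_j-1)-2\Lambda_jM_j+\Lambda_j^2.$$

*Under $Q$.* The $\Psi_j$ are independent and centred. Since $M_j(M_j-1)$ vanishes unless $M_j\ge2$, and $\Lambda_j\le1$ for large $n$, both $E_Q\Psi_j^2$ and $E_Q\Psi_j^4$ are at most $C\Lambda_j^2$. As $\sum_j\Lambda_j^2\le C\kappa q^2\le C$,
$$E_Q\Psi=0,\qquad E_Q\Psi^4\le\sum_jE_Q\Psi_j^4+3\Big(\sum_jE_Q\Psi_j^2\Big)^2\le C.$$

*Under $P$.* Each $M_j$ is a sum of independent Bernoulli variables with means $v_{\ell j}$. Hence
$$E_P\Psi=-\sum_{\ell,j}v_{\ell j}^2.$$
By (Z) and (11), at least $c\kappa$ boxes satisfy $2\kappa^2\le x_\ell<3\kappa^2$. For each such box, a $\mathrm{Po}(x_\ell)$ variable lies within $4\kappa$ of $x_\ell$ with probability at least $13/16$. For large $n$ this range is covered by at most five of the windows $I_j$, so $v_{\ell j}\ge q/7$ for some $j$. It follows that
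$$|E_P\Psi|\ge c\kappa q^2=c\epsilon^2.$$

*Comparison.* Put $g=dP/dQ-1$. By (7), $E_Qg^2\le2$. Hölder's inequality gives
$$c\epsilon^2\le|E_Q[g\Psi]|\le(E_Q|g|)^{1/2}(E_Qg^2)^{1/4}(E_Q\Psi^4)^{1/4}\le C\,d_{TV}(P,Q)^{1/2}.$$
This proves (b).

### Part (c)

First suppose $m=m_n=o(n^{\beta/2})$. Let $\Sigma=\sum_{\Gamma_k\le m}|\mathcal R_k|$. Then $Ez^\Sigma=\exp(-m(1-z)^\beta)$. Taking $z=e^{-1/\sqrt n}$ shows that $\Sigma/\sqrt n\to0$ in probability.

Let $\omega_n$ be the probability that two of these $\Sigma$ uniform points have the same image under $u\mapsto\lceil nu\rceil$. Then $\omega_n\le E\min(1,\Sigma^2/n)\to0$. Given the multiplicities and the absence of such a collision, the rounded sets form a uniformly random disjoint family.

Consider the Markov kernel that replaces the multiplicities in a configuration by a uniformly random family of disjoint subsets of $\{1,\dots,n\}$ with those sizes. If the total multiplicity exceeds $n$, it leaves the configuration unchanged. The input can be recovered from the output, so this kernel preserves total variation distance.

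By Section 3, it sends $\eta_{n,m}$ to the first process in (3). It sends $\mathcal P_m(s_\beta)$ to a process within distance $\omega_n$ of the second. Hence
$$|\Delta^{\rm pos}_{n,m}-\Delta_{n,m}|\le\omega_n\to0.$$
In this range, part (a) shows that $\Delta^{\rm pos}_{n,m}\to0$ exactly when $m=o(n^{2\beta^2/(1+2\beta)})$.

Now suppose $m\ge\epsilon n^{\beta/2}$ along a subsequence, and put $j=\lceil\sqrt n\rceil$. The number of sets $\mathcal R_k$ with $\Gamma_k\le m$ and $|\mathcal R_k|\ge j$ is Poisson, with mean bounded away from zero. So two such sets exist with probability bounded away from zero.

Take $j$ of the independent uniform points from each. The first $j$ points have distinct rounded images with probability tending to $e^{-1/2}$. Given this, one of the other $j$ points hits one of these images with probability $1-(1-j/n)^j\to1-e^{-1}$. Thus the rounded sets overlap with probability bounded away from zero. The sets $R_{n,k}$ are always disjoint, so $\Delta^{\rm pos}_{n,m}\not\to0$.

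The threshold exponent is therefore $\min\{\beta/2,\ 2\beta^2/(1+2\beta)\}$. The second entry is the smaller one exactly when $\beta<1/2$. ∎
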